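\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\BR{\mathbb R}\def\cA{\mathcal A}\def\rd{\mathrm d}\def\e{\mathrm e}
\def\Om{\Omega}\def\al{\alpha}\def\be{\beta}\def\la{\lambda}
\def\ve{\varepsilon}\def\vp{\varphi}\def\pa{\partial}\def\f{\frac}
\def\wh{\widehat}\def\dv{\operatorname{div}}\def\loc{\mathrm{loc}}

\title{\bf Identification of Measurable Coefficients in Fractional\\
Diffusion Equations by a Single Nonnegative Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diffusion coefficient of a highly heterogeneous medium is merely bounded
and measurable, whereas the known multidimensional results on its
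identification from one solution require more. We prove that, in any dimension,
one nonnegative solution starting from rest determines the order and a
measurable diffusivity on any set of positive measure where it is observed. The
source and the lower order terms may be unknown, and the classical parabolic
case is included. The proof rests on a quantitative strong maximum principle
for the Laplace transform of the solution. It also gives a reconstruction
formula and logarithmic stability.

\medskip\noindent{\bf Keywords } Fractional diffusion equation, Strong maximum
principle, Harnack inequality, Inverse coefficient problem, Measurable
coefficients

\medskip\noindent{\bf AMS Subject Classifications } 35R30, 35R11, 35B50, 35R05
\end{abstract}

\section{Introduction and main results}

Let $D\subset\BR^d$ ($d\ge1$) be a bounded domain and $T>0$. We study the problem
\begin{equation}\label{eq-main}
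\begin{cases}
p(x)\,\pa_t^{\al(x)}u-\dv\big(A(x)\nabla u-b(x,t)\,u\big)+c(x,t)\,u=0
 & \mbox{in }D\times(0,T),\\
u(x,0)=0 & \mbox{in }D,
\end{cases}
\end{equation}
where $\pa_t^\al$ is the Caputo derivative and $\pa_t^1=\pa_t$. No boundary
condition is imposed: $D$ stands for a source-free part of a larger medium. All
coefficients are real and measurable, the matrix $A$ is symmetric, and for some
$M\ge1$,
\begin{equation}\label{eq-coef}
M^{-1}I\le A\le MI,\qquad M^{-1}\le p\le M,\qquad |b|,\,|c|\le M.
\end{equation}
The order satisfies $0<\al\le1$ and, for almost all $x\in D$,
\begin{equation}\label{eq-order}
\operatorname*{ess\,sup}_{|y-x|<r}|\al(y)-\al(x)|=o(1/|\log r|)
\quad\mbox{as }r\to0.
\end{equation}
This allows constant and piecewise H\"older continuous orders. Solutions are
understood in the weak sense of Section \ref{sec-pre}. We call the medium
isotropic if $A=aI$ with a scalar function $a$, and then $a/p$ is its
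diffusivity.

Liu, Rundell and Yamamoto \cite{LRY} proved a strong maximum principle for
fractional diffusion equations and used it to determine the temporal factor of
a source from an observation far from its support. The qualitative principle is
now well understood, through the weak Harnack inequality of Zacher \cite{Z} and
through subordination (see Tian and Liu \cite{TL}). The argument of \cite{LRY}
assumes that the medium is known. In the motivating application to heterogeneous
aquifers, however, the medium is the main unknown, and it has no smoothness.

The recovery of $a$ from interior values of one solution is a classical problem.
For the stationary equation $-\dv(a\nabla u)=f$ we refer to Richter \cite{R},
Alessandrini \cite{A86}, Bachmayr and Nguyen \cite{BN}, and Bonito et al.\
\cite{BCDPW}. The last paper treats $a\in H^\sigma$ for certain $\sigma>1/2$. It
asks whether some $f$ makes $a\mapsto u$ injective among all bounded measurable
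coefficients. A parabolic version of the identification problem appears in the
list \cite{A20}. For (sub)diffusion equations, Jin and Zhou \cite{JZ1,JZ2} use
space-time data, a bound on $\nabla a$ and a non-degeneracy condition on the
solution. Final time data are studied in \cite{T,LL,HJZ}; the coefficient is of
class $C^1$ in \cite{T} and smoother in \cite{LL}. Regularity enters because two
coefficients with the same solution satisfy
\[
\dv\big((a_1-a_2)\nabla u\big)=0,
\]
which is treated as a transport equation for $a_1-a_2$. For measurable
coefficients the field $\nabla u$ has no characteristics, and no chain rule is
available. Moreover, a result that is true for smooth coefficients may fail for
measurable ones, as happens for the three-dimensional Calder\'on problem
\cite{O}.

Here we show that positivity can replace regularity altogether. Set
\[
\wh u(x,s):=\int_0^T\e^{-st}u(x,t)\,\rd t\quad(s\ge1).
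\]
The first result is a strong maximum principle which also describes $\wh u$ near
almost every point.

\begin{thm}\label{thm-smp}
Let $u\ge0$, $u\not\equiv0$ be a solution to \eqref{eq-main}.

{\rm(a)} There exists $t_*\in[0,T)$ such that for almost all $x\in D$, the
integral $\int_0^tu(x,\tau)\,\rd\tau$ vanishes for $t\le t_*$ and is positive for
$t>t_*$.

{\rm(b)} For almost all $x\in D$ the following holds. Let $\al(x)\le\be\le1$ and
$r=s^{-\be/2}$. There are numbers $N_s>0$ such that every sequence $s\to\infty$
has a subsequence along which $\wh u(x+r\,\cdot\,,s)/N_s$ converges, weakly in
$H^1_\loc(\BR^d)$ and strongly in $L^2_\loc(\BR^d)$, to a smooth function $v=v(y)$
with
\begin{equation}\label{eq-prof}
\sum_{k,\ell=1}^dA_{k\ell}(x)\,\pa_{y_k}\pa_{y_\ell}v=\mu\,v,\quad
v>0\ \mbox{in }\BR^d,\quad v(0)=1,\qquad
\mu:=\begin{cases}p(x) & \mbox{if }\be=\al(x),\\0 & \mbox{if }\be>\al(x).\end{cases}
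\end{equation}
\end{thm}

For constant orders, (a) is of the same type as the results in \cite{LRY,Z}. It
is (b) that carries information on the medium.

\begin{coro}\label{coro-rec}
In Theorem $\ref{thm-smp}$, let $A=aI$. Fix $\eta\in C_0^\infty(\BR^d)$ with
$\eta\ge0$, $\eta\not\equiv0$, and put
\[
Q_\be(x,s):=\f{\int\wh u(x+s^{-\be/2}y,s)\,\Delta\eta(y)\,\rd y}
{\int\wh u(x+s^{-\be/2}y,s)\,\eta(y)\,\rd y}.
\]
For almost all $x\in D$, the order $\al(x)$ is the largest $\be\in(0,1]$ for which
$Q_\be(x,s)$ does not tend to $0$ as $s\to\infty$, and
\[
\f{p(x)}{a(x)}=\lim_{s\to\infty}Q_{\al(x)}(x,s).
\]
\end{coro}

We now state the inverse problem and our main result.

\begin{prob}\label{prob}
Let $E\subset D$ be a measurable set, and let $u$ be one solution to
\eqref{eq-main}, generated by an unknown source outside $D$. Determine the order
and the diffusivity in $E$ by the data $u|_{E\times(0,T)}$.
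\end{prob}

\begin{thm}\label{thm-uni}
For $j=1,2$, let $u_j\ge0$, $u_j\not\equiv0$ solve \eqref{eq-main} with
coefficients $(\al_j,p_j,A_j,b_j,c_j)$. Suppose that
\[
u_1(x,t)=\kappa(x)\,u_2(x,t)\quad\mbox{a.e.\ in }E\times(0,T)
\]
for some measurable function $\kappa:E\to(0,\infty)$. Then for almost all
$x\in E$, we have $\al_1(x)=\al_2(x)$, and the matrix $(A_1/p_1-A_2/p_2)(x)$ is
neither positive definite nor negative definite. In particular, for isotropic
media,
\[
\al_1=\al_2\quad\mbox{and}\quad a_1/p_1=a_2/p_2\quad\mbox{a.e.\ in }E.
\]
If the media are isotropic and, in addition, $E=D$, $\kappa=1$, $p_1=p_2$,
$b_1=b_2$ and $c_1,c_2$ do not depend on $t$, then also $c_1=c_2$ a.e.\ in $D$.
\end{thm}

The factor $\kappa$ represents an unknown gain of the sensors. The theorem needs
no boundary values of the coefficients and no condition on $\nabla u_j$. To our
knowledge it is new also for the heat equation.

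Next we specialize to the initial-boundary value problem of \cite{LRY}, now with
rough coefficients:
\begin{equation}\label{eq-ibvp}
\begin{cases}
\pa_t^\al u-\dv(a(x)\nabla u)+c(x)\,u=F & \mbox{in }\Om\times(0,\infty),\\
u=g & \mbox{in }\Om\times\{0\},\\
u=0 & \mbox{on }\pa\Om\times(0,\infty).
\end{cases}
\end{equation}
Here $\Om\supset D$ is any bounded domain, $\al\in(0,1]$ is constant,
$M^{-1}\le a\le M$, $0\le c\le M$ and $g\in L^2(\Om)$. We fix a set of observation
times $\mathcal T\subset(0,\infty)$ with an accumulation point in $(0,\infty)$.

\begin{coro}\label{coro-ibvp}
For $j=1,2$, let $u_j$ solve \eqref{eq-ibvp} with $(\al_j,a_j,c_j,g_j)$.

{\rm(a)} Let $F=0$, $g_j\ge0$, $g_j\not\equiv0$ and $g_j=0$ in $D$. If $u_1=u_2$ in
$D$ at all $t\in\mathcal T$, then $\al_1=\al_2$, and $a_1=a_2$, $c_1=c_2$ a.e.\ in
$D$.

{\rm(b)} Let $F=1$, $g_j=0$, $c_j=0$ and $\al_1=\al_2$. If $u_1=u_2$ in a measurable
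set $E\subset\Om$ at all $t\in\mathcal T$, then $a_1=a_2$ a.e.\ in $E$. In
particular, $a\mapsto u$ is injective on the whole class $M^{-1}\le a\le M$.
\end{coro}

\begin{rem}
(a) Corollary \ref{coro-ibvp}(b) answers the transient counterpart of the
question in \cite{BCDPW} affirmatively in every dimension. It uses infinitely
many times, and says nothing about the stationary question itself.

(b) The solution operator of \eqref{eq-ibvp} is symmetric, so sources and sensors
can be exchanged in Corollary \ref{coro-ibvp}(a). Take one monitoring station
outside $D$, modelled by a weight $\psi\ge0$, $\psi\not\equiv0$ in $L^2(\Om)$ with
arbitrarily small support. Its records $\int_\Om u(x,t)\psi(x)\,\rd x$, for $F=0$
and all $g\in C_0^\infty(D)$, determine $\al$, $a|_D$ and $c|_D$.
\end{rem}

The uniqueness has a quantitative version. We call a ball $B$ of radius $\varrho$
\emph{admissible} if $\varrho\le1/(24M^2)$ and the concentric ball $3B$ lies in
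$D$. We set
$\omega(a,r):=\sup_{|h|\le r}\|a(\,\cdot+h)-a\|_{L^2(B)}$. This tends to $0$ with
$r$ for every bounded measurable $a$.

\begin{thm}\label{thm-stab}
Let $B$ be admissible. For $j=1,2$, let $u_j\ge0$ solve \eqref{eq-main} with
$p_j=1$, $A_j=a_jI$, arbitrary $b_j,c_j$ and a common constant order $\al$. Assume
that for some $K\ge1$,
\begin{equation}\label{eq-apriori}
\|u_j\|_{L^1(0,T;H^1(D))}\le K,\qquad
\int_B\wh u_j(x,s)\,\rd x\ge\exp(-Ks^{\al/2})\quad(s\ge K).
\end{equation}
Then there exist $C,\ve_0>0$, depending only on $d,M,K,T,\al,\varrho$, such that
$\|u_1-u_2\|_{L^1(D\times(0,T))}\le\ve$ with $0<\ve\le\ve_0$ implies
\[
\|a_1-a_2\|_{L^2(B)}\le C\big(\omega(a_1,r)+\omega(a_2,r)+r\big),
\qquad r=C/|\log\ve|.
\]
\end{thm}

The solutions in Corollary \ref{coro-ibvp}(a) satisfy \eqref{eq-apriori} (see
Remark \ref{rem-lower}). On bounded sets of $H^\sigma$ we obtain the rate
$|\log\ve|^{-\sigma}$ for every $\sigma\in(0,1]$. We do not claim that this rate is
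optimal.

The sign condition can be removed for continuous coefficients, and for measurable
ones it can be removed for almost all sources.

\begin{thm}\label{thm-sign}
For $j=1,2$, let $u_j$ solve \eqref{eq-ibvp} with $F=0$ and $(\al_j,a_j,c_j,g_j)$,
where $g_j=0$ in $D$. Suppose that $u_1=u_2$ in $D$ at all $t\in\mathcal T$.

{\rm(a)} If $a_1,a_2$ are continuous in $D$, then $u_1$ vanishes for all $t>0$ in
the open set $G:=\{x\in D;\ (\al_1,a_1(x))\ne(\al_2,a_2(x))\}$.

{\rm(b)} Let $g_1=g^+-\theta g^-$, where $g^\pm\in L^2(\Om)$ are nonnegative,
nonzero, and vanish in $D$. There is a countable set $\Theta\subset\BR$, independent
of $(\al_2,a_2,c_2,g_2)$, such that $\theta\notin\Theta$ implies $\al_1=\al_2$ and
$a_1=a_2$ a.e.\ in $D$.
\end{thm}

We do not know whether (b) holds for every sign-changing source. The other
restrictions in Theorem \ref{thm-uni} are necessary, as two examples show. Let
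$d\ge2$, and let $m=m(x_2)$ be bounded, measurable and bounded away from zero from
below. First, a solution $u=u(x_1,t)$ of $\pa_t^\al u=\pa_1^2u$ also solves the
equation with $p=a=m$, and the one with $p=1$, $A=\operatorname{diag}(1,m,\dots,m)$.
Thus only the ratio $a/p$ is determined, and a full matrix is not. Second, with
the Mittag-Leffler function $E_{\al,1}$, the positive function
$u=E_{\al,1}(t^\al)\,\e^{x_1}$ satisfies $\pa_t^\al u=\dv(a\nabla u)$ for all
$a=1+m\,\e^{-x_1}$. Thus the initial condition in \eqref{eq-main} cannot be dropped.

The closest earlier idea that we know is due to McLaughlin and Yoon \cite{MY}. They
determine a regular wave speed from the interior data of a wave entering a medium
at rest, by unique continuation and the propagation of its front. Laplace
transforms of transient data are used by Knowles et al.\ \cite{KLY}, and with a
large parameter in Ikehata's enclosure method \cite{I}. The leading exponential
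rate in such asymptotics gives only a distance function, and by Sturm \cite{S} the
intrinsic distance does not determine a measurable coefficient. We therefore work
at the much finer scale $s^{-\al/2}$. There the coefficient is nearly constant in
the mean, while positivity prevents the solution from degenerating.

Section \ref{sec-pre} defines weak solutions and gathers the tools. Theorem
\ref{thm-smp} and Corollary \ref{coro-rec} are proved in Section \ref{sec-smp}, and
Theorem \ref{thm-uni} and Corollary \ref{coro-ibvp} in Section \ref{sec-uni}.
Sections \ref{sec-stab} and \ref{sec-sign} contain the proofs of Theorems
\ref{thm-stab} and \ref{thm-sign}.

\section{Preliminaries}\label{sec-pre}

We write $B_R(x)$ for open balls and $B_R=B_R(0)$. The Riemann-Liouville integral is
$J^\gamma f(t):=\Gamma(\gamma)^{-1}\int_0^t(t-\tau)^{\gamma-1}f(\tau)\,\rd\tau$, and
$J^0f:=f$. A \emph{solution} to \eqref{eq-main} is a function $u\in L^1(0,T;H^1(D))$
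such that
\begin{equation}\label{eq-weak}
\int_0^T\!\!\int_D\Big\{-p\,(J^{1-\al(x)}u)\,\vp\,\psi'
+\big((A\nabla u-bu)\cdot\nabla\vp+cu\vp\big)\psi\Big\}\,\rd x\,\rd t=0
\end{equation}
for all $\vp\in H_0^1(D)$ and all $\psi\in C^1[0,T]$ with $\psi(T)=0$. The initial
condition is encoded in the fact that $\psi(0)$ is arbitrary.

First we recall the interior estimates of Caccioppoli, De Giorgi and Moser (see
\cite[Corollary 8.21 and Theorem 8.24]{GT}; for $d=1$, add a dummy variable).

\begin{lem}\label{lem-ell}
Let $0<R'<R$, let $A$ satisfy \eqref{eq-coef}, and let $|b|+|q|\le M'$. Suppose that
$w\in H^1(B_R)$ solves $-\dv(A\nabla w-bw)+qw=0$. There are $C>0$ and
$\gamma\in(0,1)$, depending only on $d,M,M',R,R'$, such that
\[
\|w\|_{H^1(B_{R'})}+\|w\|_{C^\gamma(\overline{B_{R'}})}\le C\|w\|_{L^2(B_R)}.
\]
If $w\ge0$, then also $\sup_{B_{R'}}w\le C\inf_{B_{R'}}w$.
\end{lem}

We also use Liouville's theorem: if $H$ is a constant definite symmetric matrix,
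then every positive solution of $\sum H_{k\ell}\pa_k\pa_\ell v=0$ in $\BR^d$ is
constant.

The next lemma shows that $\wh u$ solves an elliptic equation up to an exponentially
small error, although $u$ is given only for $t<T$.

\begin{lem}\label{lem-lap}
Let $u$ solve \eqref{eq-main}. For every $\tau\in(0,T)$ there is $C=C(M,T,\tau)$
such that for $s\ge1$,
\[
R_s:=-\dv\big(A\nabla\wh u-\wh{bu}\big)+p\,s^{\al}\,\wh u+\wh{cu}
\quad\mbox{satisfies}\quad
\|R_s\|_{H^{-1}(D)}\le C\,\e^{-s\tau}\|u\|_{L^1(0,T;H^1(D))}.
\]
\end{lem}

\begin{proof}
Fix $\tau'\in(\tau,T)$ and $\chi\in C^1[0,\infty)$ with $0\le\chi\le1$, $\chi=1$ in
$[0,\tau']$ and $\chi=0$ in $[T,\infty)$. In \eqref{eq-weak} we take
$\psi=\chi\,\e^{-st}=\e^{-st}-\zeta$. Then $\zeta$ vanishes for $t\le\tau'$, and
$|\zeta|+|\zeta'|\le Cs\,\e^{-st}$. Hence replacing $\psi$ by $\e^{-st}$ in the
spatial terms of \eqref{eq-weak} produces an error of the asserted size.

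For the first term, fix $x$ with $\al=\al(x)<1$ and put
$k(t):=t^{-\al}/\Gamma(1-\al)$. Fubini's theorem gives
\[
-\int_0^T(J^{1-\al}u)\,\psi'\,\rd t=\int_0^Tu\,\Psi\,\rd t,\qquad
\Psi(t):=-\int_t^\infty k(\sigma-t)\,\psi'(\sigma)\,\rd\sigma.
\]
We use $\int_0^\infty k(\sigma)\e^{-s\sigma}\rd\sigma=s^{\al-1}$ and the monotonicity
of $k$. With $t':=\max\{t,\tau'\}$, we find
\[
|\Psi(t)-s^\al\e^{-st}|
=\left|\int_{t'}^\infty k(\sigma-t)\,\zeta'(\sigma)\,\rd\sigma\right|
\le Cs\int_{t'}^\infty k(\sigma-t')\,\e^{-s\sigma}\,\rd\sigma
=Cs^\al\e^{-st'}\le C\e^{-s\tau}.
\]
The constant does not depend on $\al$. If $\al(x)=1$, then $\Psi=-\psi'$ and the same
bound is immediate. This proves the lemma.
\end{proof}

Finally we turn to \eqref{eq-ibvp}. Let $\cA$ be the positive self-adjoint operator in
$L^2(\Om)$ defined by the form $\int_\Om(a|\nabla\vp|^2+c\vp^2)\,\rd x$ on
$H_0^1(\Om)$, and put $S(t):=E_{\al,1}(-t^\al\cA)$. As in \cite{SY}, the solution to
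\eqref{eq-ibvp} is $S(t)g$ if $F=0$. If $F=1$ and $g=0$, it is
$J^\al(S(\,\cdot\,)1)(t)=\cA^{-1}(1-S(t)1)$.

\begin{lem}\label{lem-ibvp}
{\rm(a)} The map $t\mapsto S(t)g\in L^2(\Om)$ is analytic for $t>0$, we have
$\|S(t)g\|_{L^2(\Om)}\le\|g\|_{L^2(\Om)}$, and
\begin{equation}\label{eq-res}
\int_0^\infty\e^{-st}S(t)g\,\rd t=s^{\al-1}(s^\al+\cA)^{-1}g\quad(s>0).
\end{equation}

{\rm(b)} If $g=0$ in $D$, then $S(t)g$ solves \eqref{eq-main} with $p=1$, $A=aI$,
$b=0$. If $c=0$, then so does $1-S(t)1$ with $D=\Om$.

{\rm(c)} We have $0\le S(t)1\le1$. If $g\ge0$ and $g\not\equiv0$, then $S(t)g\ge0$, and
$S(t)g\not\equiv0$ in $D\times(0,T)$ for every $T>0$.
\end{lem}

\begin{proof}
By \cite{P}, $E_{\al,1}(-z)=\int_0^\infty\e^{-z\sigma}\,\rd\nu(\sigma)$ for a
probability measure $\nu$. This gives the analyticity and the bound in (a). The
eigenfunction expansion gives \eqref{eq-res}, the bound
$\|S(t)g\|_{H^1(\Om)}\le Ct^{-\al/2}\|g\|_{L^2(\Om)}$, and the identity
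$J^{1-\al}(Sg-g)=-J^1\cA Sg$ in $H^{-1}(\Om)$. Testing this identity with
$\vp\,\psi'$ yields (b).

The inequalities in (c) hold for $\e^{-t\cA}$ (see \cite[Chapter 4]{Ou}), and hence for
its average $S(t)$. If $S(t)g$ vanished in $D\times(0,T)$, then $(1+\cA)^{-1}g$ would
vanish in $D$ by (a). This function is a nonnegative nonzero supersolution in $\Om$,
so this contradicts the weak Harnack inequality \cite[Theorem 8.18]{GT}.
\end{proof}

\section{Proof of Theorem \ref{thm-smp} and Corollary \ref{coro-rec}}\label{sec-smp}

In this section $u\ge0$ solves \eqref{eq-main}. Since $u\ge0$, we can write
$\wh{bu}=b_s\wh u$ and $\wh{cu}=c_s\wh u$ with measurable functions $b_s,c_s$ of $x$
bounded by $M$. Lemma \ref{lem-lap} then reads
\[
L_s\wh u=R_s,\qquad L_sw:=-\dv(A\nabla w-b_sw)+(p\,s^\al+c_s)\,w.
\]
We first remove the error $R_s$ without losing the sign. Let
$\bar\al:=\operatorname{ess\,sup}\al\le1$.

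\begin{lem}\label{lem-W}
Let $B$ be admissible. For each $s\ge1$ there is a continuous function $W_s\ge0$ in
$H^1(3B)$ with $L_sW_s=0$ in $3B$, such that for every $\tau\in(0,T)$,
\begin{gather}
\|\wh u(\,\cdot\,,s)-W_s\|_{H^1(3B)}\le C\,\e^{-s\tau}\|u\|_{L^1(0,T;H^1(D))},
\label{eq-close}\\
\sup_{2B}W_s\le\exp(Cs^{\bar\al/2})\inf_{2B}W_s.\label{eq-chain}
\end{gather}
The constants depend only on $d,M,T,\tau,\varrho$.
\end{lem}

\begin{proof}
For $\vp\in H_0^1(3B)$ we have $\|\vp\|_{L^2}\le6\varrho\|\nabla\vp\|_{L^2}$, so
\begin{equation}\label{eq-coer}
\langle L_s\vp,\vp\rangle\ge(M^{-1}-6\varrho M-36\varrho^2M)\|\nabla\vp\|_{L^2}^2
\ge\f1{2M}\|\nabla\vp\|_{L^2}^2.
\end{equation}
By the Lax-Milgram theorem, there is a unique $Z_s\in H_0^1(3B)$ with $L_sZ_s=R_s$. Put
$W_s:=\wh u-Z_s$. Then $L_sW_s=0$, and \eqref{eq-close} follows from \eqref{eq-coer} and
Lemma \ref{lem-lap}. Since $\wh u\ge0$, the negative part of $W_s$ is at most $|Z_s|$,
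so it belongs to $H_0^1(3B)$. We use it as a test function and obtain $W_s\ge0$ from
\eqref{eq-coer}. Continuity follows from Lemma \ref{lem-ell}.

Let $r:=\min\{\varrho/2,s^{-\bar\al/2}\}$. For $x\in2B$, the function
$W_s(x+r\,\cdot\,)$ solves an equation in $B_2$ whose lower order coefficients are
bounded by $2M$. Therefore $\sup_{B_r(x)}W_s\le C\inf_{B_r(x)}W_s$ by Lemma
\ref{lem-ell}. Any two points of $2B$ are joined by a chain of at most
$Cs^{\bar\al/2}$ such balls, which gives \eqref{eq-chain}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-smp}$]
(a) For an admissible ball $B$, let $t_B$ be the largest $t\in[0,T]$ such that $u=0$
a.e.\ in $B\times(0,t)$. Suppose that $t_B<t_0<t_1<T$. Then
$\int_B\wh u\,\rd x\ge\delta\,\e^{-st_0}$, where
$\delta:=\int_0^{t_0}\!\int_Bu\,\rd x\,\rd t>0$. By \eqref{eq-close} with $\tau=t_1$, we
get $\int_BW_s\,\rd x\ge\delta\,\e^{-st_0}/2$ for large $s$. The factor in
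\eqref{eq-chain} is at most $\e^{C\sqrt s}$. Hence for every $t_1\in(t_B,T)$,
\begin{equation}\label{eq-lower}
W_s\ge\e^{-st_1}\quad\mbox{in }2B\mbox{ for all large }s.
\end{equation}

Suppose that $u=0$ a.e.\ in $N\times(0,t_2)$, where $N\subset B$ has positive measure
and $t_B<t_2<T$. Then \eqref{eq-close} with $\tau=t_2$ gives
$\int_NW_s\,\rd x\le C\e^{-st_2}$. This contradicts \eqref{eq-lower} with $t_1<t_2$.
Letting $t_2$ run through the rationals, we conclude that for almost all $x\in B$, the
integral in (a) is positive exactly when $t>t_B$. This is trivially true also if
$t_B=T$. In particular, overlapping admissible balls have the same $t_B$. As $D$ is
connected, $t_B$ equals a constant $t_*$, and $t_*<T$ because $u\not\equiv0$.

(b) Cover $D$ by countably many admissible balls, and let $B$ be one of them. Let
$x\in B$ be a Lebesgue point of $A$ and $p$ at which \eqref{eq-order} holds. Almost
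every point of $B$ has these properties. Set
\[
N_s:=W_s(x),\qquad w_s(y):=W_s(x+ry)/N_s
\]
for large $s$; by \eqref{eq-lower}, $N_s>0$. Fix $R>0$. For large $s$ we have, in $B_R$,
\begin{equation}\label{eq-scaled}
-\dv\big(A(x+ry)\nabla w_s-r\,b_s(x+ry)\,w_s\big)+q_s\,w_s=0,
\end{equation}
where
\[
q_s(y):=p(x+ry)\,s^{\al(x+ry)-\be}+r^2c_s(x+ry).
\]
Since $|\log r|=(\be/2)\log s$, condition \eqref{eq-order} shows that
$s^{\al(x+ry)-\al(x)}\to1$ in $L^\infty(B_R)$. Hence $q_s$ is bounded in
$L^\infty(B_R)$. By the choice of $x$ and the boundedness of the coefficients,
\begin{equation}\label{eq-conv}
q_s\to\mu\quad\mbox{and}\quad A(x+r\,\cdot\,)\to A(x)\quad\mbox{in }L^2(B_R).
\end{equation}

We have $w_s\ge0$ and $w_s(0)=1$, and $R$ is arbitrary. Thus Lemma \ref{lem-ell} gives,
for every $R$ and all large $s$,
\[
C_R^{-1}\le w_s\le C_R\ \mbox{ in }B_R,\qquad
\|w_s\|_{H^1(B_R)}+\|w_s\|_{C^{\gamma_R}(\overline{B_R})}\le C_R.
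\]
By a diagonal argument, every sequence $s\to\infty$ has a subsequence along which
$w_s\to v$ locally uniformly and weakly in $H^1_\loc(\BR^d)$. The limit satisfies $v>0$
and $v(0)=1$. By \eqref{eq-conv}, we can pass to the limit in \eqref{eq-scaled} tested
against functions in $C_0^\infty(\BR^d)$. So $v$ is a weak solution of
\eqref{eq-prof}. That equation has constant coefficients, and hence $v$ is smooth.

Finally, fix $t_*<t_1<\tau<T$. By \eqref{eq-close} and \eqref{eq-lower},
\[
\big\|\wh u(x+r\,\cdot\,,s)/N_s-w_s\big\|_{H^1(B_R)}
\le Cr^{-d/2}\e^{-s(\tau-t_1)}\to0,
\]
so the rescaled functions $\wh u$ have the same limit.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{coro-rec}$]
Let $x$ and $\be$ be as in Theorem \ref{thm-smp}(b). Along each subsequence given there,
\[
Q_\be(x,s)\to\f{\int v\,\Delta\eta\,\rd y}{\int v\,\eta\,\rd y}=\f\mu{a(x)}.
\]
Here the denominator is positive because $v>0$. The limit does not depend on the
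subsequence, so $Q_\be(x,s)\to\mu/a(x)$ as $s\to\infty$. Both assertions follow from the
definition of $\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm-uni} and Corollary \ref{coro-ibvp}}\label{sec-uni}

\begin{proof}[Proof of Theorem $\ref{thm-uni}$]
Extend $\kappa$ by $1$ outside $E$. Almost every $x\in E$ is a point of density of $E$, a
point of approximate continuity of $\kappa$, and a point at which Theorem
\ref{thm-smp}(b) holds for both $u_1$ and $u_2$. Fix such an $x$, and put
$\be:=\max\{\al_1(x),\al_2(x)\}$ and $r=s^{-\be/2}$. We can choose a sequence
$s\to\infty$ such that for almost all $y\in\BR^d$,
\[
x+ry\in E\ \mbox{ eventually},\qquad\kappa(x+ry)\to\kappa(x),\qquad
\wh u_j(x+ry,s)/N_{j,s}\to v_j(y).
\]
Here $v_j$ satisfies \eqref{eq-prof} with $A_j(x)$ and the corresponding constant
$\mu_j$. We have $\wh u_1=\kappa\,\wh u_2$ a.e.\ in $E$, and $v_1,v_2>0$. Hence
$N_{2,s}/N_{1,s}$ has a finite positive limit, and $v_1$ is a constant multiple of $v_2$.
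Since $v_1(0)=v_2(0)=1$, we conclude that $v_1=v_2=:v$.

At least one of $\mu_1,\mu_2$ is positive, so $v$ is not constant by \eqref{eq-prof}. If
$\al_1(x)\ne\al_2(x)$, then the other one is zero, and Liouville's theorem makes $v$
constant. This contradiction shows that $\al_1(x)=\al_2(x)$ and $\mu_j=p_j(x)$. We divide
the two equations \eqref{eq-prof} by $p_j(x)$ and subtract them to obtain
\[
\sum_{k,\ell=1}^dH_{k\ell}\,\pa_k\pa_\ell v=0\quad\mbox{in }\BR^d,\qquad
H:=(A_1/p_1-A_2/p_2)(x).
\]
By Liouville's theorem again, $H$ is not definite. For isotropic media $H$ is a multiple
of $I$, and hence $H=0$.

Under the additional assumptions, we now know that $\al_1=\al_2$ and $a_1=a_2$ in $D$.
Subtracting the two identities \eqref{eq-weak} gives $(c_1-c_2)u_1=0$ in $D\times(0,T)$.
By Theorem \ref{thm-smp}(a), $\int_0^Tu_1\,\rd t>0$ a.e.\ in $D$, so $c_1=c_2$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{coro-ibvp}$]
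In both cases the solutions are analytic in $t>0$ by Lemma \ref{lem-ibvp}(a). Therefore
the data agree for all $t>0$. In case (a), Lemma \ref{lem-ibvp}(b)--(c) allows us to apply
Theorem \ref{thm-uni} with $E=D$.

In case (b), we have $u_j=J^\al(S_j(\,\cdot\,)1)$, where $S_j$ is the solution operator
for $a_j$. Since $J^\al$ is injective, the functions $\widetilde u_j:=1-S_j(t)1$ agree in
$E\times(0,T)$. By Lemma \ref{lem-ibvp} they are nonnegative solutions to \eqref{eq-main}
in $D=\Om$. They are nonzero, because $S_j(t)1\in H_0^1(\Om)$ whereas
$1\notin H_0^1(\Om)$. Theorem \ref{thm-uni} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-stab}}\label{sec-stab}

Here $C$ and $s_0$ denote constants depending only on $d,M,K,T,\al,\varrho$. Let $s\ge s_0$
and $r=s^{-\al/2}$, and let $W_j$ be the function of Lemma \ref{lem-W} for $u_j$. We use
\eqref{eq-close} with $\tau=T/2$, and note that $1/r\le\sqrt s$. Together with
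\eqref{eq-apriori} and \eqref{eq-chain}, this gives
\begin{equation}\label{eq-st1}
W_j\ge\e^{-C/r}\ \mbox{ in }2B,\qquad\|W_1-W_2\|_{L^1(2B)}\le\ve+C\e^{-sT/2}.
\end{equation}
Fix $\eta\in C_0^\infty(B_1)$ with $\eta\ge0$ and $\int\eta\,\rd y=1$. For $x\in B$, set
\[
P_j(x):=\int W_j(x+ry)\,\Delta\eta(y)\,\rd y,\qquad
Y_j(x):=\int W_j(x+ry)\,\eta(y)\,\rd y.
\]

The function $w:=W_j(x+r\,\cdot\,)/W_j(x)$ solves \eqref{eq-scaled} in $B_3$ with
$|q_s-1|\le Mr^2$. By Lemma \ref{lem-ell}, $C^{-1}\le w\le C$ in $B_2$ and
$\|\nabla w\|_{L^2(B_1)}\le C$. Testing \eqref{eq-scaled} with $\eta$, we obtain
\[
\left|a_j(x)\int w\,\Delta\eta\,\rd y-\int w\,\eta\,\rd y\right|
\le C\big(\|a_j(x+r\,\cdot\,)-a_j(x)\|_{L^2(B_1)}+r\big).
\]
Divide by $a_j(x)\int w\,\eta\,\rd y\ge C^{-1}$, and take the $L^2$ norm in $x\in B$. By
Fubini's theorem,
\begin{equation}\label{eq-st2}
\|P_j/Y_j-1/a_j\|_{L^2(B)}\le C\big(\omega(a_j,r)+r\big).
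\end{equation}

The bounds for $w$ also give $|P_2/Y_2|\le C$. Hence by \eqref{eq-st1},
\[
\left|\f{P_1}{Y_1}-\f{P_2}{Y_2}\right|\le\f{|P_1-P_2|+C|Y_1-Y_2|}{Y_1}
\le Cr^{-d}\e^{C/r}(\ve+\e^{-sT/2})\le C(\e^{C_1/r}\ve+r)\quad\mbox{in }B,
\]
with a constant $C_1$ of the same kind. Now choose $r=2C_1/|\log\ve|$, which corresponds
to some $s\ge s_0$ if $\ve$ is small. Then $\e^{C_1/r}\ve=\sqrt\ve\le Cr$. The theorem
follows from \eqref{eq-st2} and $|a_1-a_2|\le M^2|1/a_1-1/a_2|$.\qed

\begin{rem}\label{rem-lower}
Let $u=S(t)g$ be as in Corollary \ref{coro-ibvp}(a). Then $V_\la:=(\la+\cA)^{-1}g$ is a
nonnegative supersolution in $\Om$, and $\la V_\la\to g$ in $L^2(\Om)$ as $\la\to\infty$.
Fix a ball $B'$, compactly contained in $\Om$, in which $g\not\equiv0$. Apply the weak
Harnack inequality \cite[Theorem 8.18]{GT} along chains of balls of radius $\la^{-1/2}$.
For large $\la$, this gives
\[
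\int_BV_\la\,\rd x\ge\e^{-C\sqrt\la}\int_{B'}V_\la\,\rd x\ge\e^{-C'\sqrt\la}.
\]
By \eqref{eq-res}, $\wh u$ differs from $s^{\al-1}V_{s^\al}$ by $O(\e^{-sT})$ in
$L^2(\Om)$. So \eqref{eq-apriori} holds for some $K$.
\end{rem}

\section{Proof of Theorem \ref{thm-sign}}\label{sec-sign}

By analyticity, $u_1=u_2=:u$ in $D$ for all $t>0$.

\begin{proof}[Proof of Theorem $\ref{thm-sign}(a)$]
By symmetry we may assume $\al_1\ge\al_2$. Let $r=s^{-\al_1/2}$ and
$U_s:=\int_0^\infty\e^{-st}u\,\rd t$. By \eqref{eq-res},
\begin{equation}\label{eq-two}
\dv(a_j\nabla U_s)=(s^{\al_j}+c_j)\,U_s\quad\mbox{in }D\quad(j=1,2).
\end{equation}
Let $B$ be a ball of radius $\varrho$ with $\overline{3B}\subset G$. We claim that for each
$\delta>0$ and all large $s$,
\begin{equation}\label{eq-decay}
\|U_s\|_{L^2(B_r(x))}\le\delta\,\|U_s\|_{L^2(B_{2r}(x))}\quad\mbox{for all }x\in2B.
\end{equation}
Otherwise there are $s_n\to\infty$, $x_n\to x_*\in G$ and multiples $w_n$ of
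$U_{s_n}(x_n+r_n\,\cdot\,)$ such that $\|w_n\|_{L^2(B_2)}=1$ and
$\|w_n\|_{L^2(B_1)}>\delta$. By Lemma \ref{lem-ell}, a subsequence converges weakly in
$H^1_\loc(B_2)$ and strongly in $L^2(B_1)$ to some $v\not\equiv0$. By \eqref{eq-two} and
the continuity of $a_j$, we have $a_j(x_*)\Delta v=\mu_jv$ for $j=1,2$. Here $\mu_j=1$ if
$\al_j=\al_1$, and $\mu_j=0$ otherwise. Since $x_*\in G$, we have
$\mu_1/a_1(x_*)\ne\mu_2/a_2(x_*)$. Hence $v=0$, a contradiction.

The ball $B_{2r}(x)$ is covered by $n_d$ balls of radius $r$ with centers in $B_{2r}(x)$,
where $n_d$ depends only on $d$. Starting from $x\in B$, we can therefore iterate
\eqref{eq-decay} $k=\lfloor\varrho/(2r)\rfloor$ times. This gives
$\|U_s\|_{L^2(B_r(x))}\le(n_d\delta)^k\|g_1\|_{L^2(\Om)}$. As $\delta$ is arbitrary,
\begin{equation}\label{eq-fast}
\|U_s\|_{L^2(B)}=O(\e^{-\Lambda/r})\quad\mbox{as }s\to\infty,\mbox{ for every }\Lambda>0.
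\end{equation}

For $\vp\in C_0^\infty(B)$, put $\Phi(z):=\int_B\vp\,(z^2+\cA_1)^{-1}g_1\,\rd x$, where
$\cA_1$ is the operator of the first medium. For $\la\ge0$ we have
$|z^2+\la|\ge(\operatorname{Re}z)^2$. So $\Phi$ is holomorphic for $\operatorname{Re}z>0$
and bounded for $\operatorname{Re}z\ge1$. By \eqref{eq-res} and \eqref{eq-fast}, the
function $\e^{\Lambda(z-1)}\Phi(z)$ is bounded on $[1,\infty)$. Apply the
Phragm\'en-Lindel\"of principle first in the two quadrants with vertex $1$, and then in the
half-plane. It bounds this function in $\operatorname{Re}z\ge1$ by
$\sup_{\operatorname{Re}z=1}|\Phi|$, which is independent of $\Lambda$. Letting
$\Lambda\to\infty$ gives $\Phi\equiv0$. By the uniqueness of the Laplace transform, $u=0$ in
$B\times(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-sign}(b)$]
Let $u^\pm$ be the solutions in the first medium with initial values $g^\pm$, so that
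$u=u^+-\theta u^-$. By Lemma \ref{lem-ibvp}, Theorem \ref{thm-smp} applies to $u^\pm$ with
$t_*=0$. Cover $D$ by countably many admissible balls. For each such ball $B$, let
$W_s^\pm$ be given by Lemma \ref{lem-W}. For a fixed $B$, the measurable sets
\[
Z_{B,\theta}:=\big\{x\in B;\ W_n^+(x)/W_n^-(x)\to\theta\mbox{ as }n\to\infty,\
n\in\mathbb N\big\}\quad(\theta\in\BR)
\]
are pairwise disjoint. Hence only countably many of them have positive measure. Let
$\Theta$ be the set of all $\theta$ such that $Z_{B,\theta}$ has positive measure for some
$B$ in the cover. This set is countable and does not depend on the second medium.

Let $\theta\notin\Theta$, and let $x\in B\setminus Z_{B,\theta}$ be a Lebesgue point of
$a_1$ and $a_2$. Almost every point of $B$ is of this kind. Put $\be:=\max\{\al_1,\al_2\}$,
$r=s^{-\be/2}$ and $N_s:=W_s^+(x)+W_s^-(x)$. There is a sequence $s\to\infty$ along which
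$W_s^\pm(x)/N_s\to\nu^\pm$ with $\nu^+\ne\theta\nu^-$. By the proof of Theorem
\ref{thm-smp}(b), after passing to a subsequence,
\[
\wh u(x+r\,\cdot\,,s)/N_s\to v:=\nu^+v^+-\theta\,\nu^-v^-
\]
weakly in $H^1_\loc(\BR^d)$ and strongly in $L^2_\loc(\BR^d)$. Here $v^\pm$ satisfy
\eqref{eq-prof} for the first medium. Thus $v(0)\ne0$ and $a_1(x)\Delta v=\mu_1v$, where
$\mu_j=1$ if $\al_j=\be$ and $\mu_j=0$ otherwise.

On the other hand, $u$ also solves the second equation. Lemma \ref{lem-lap} shows that
$-\dv(a_2\nabla\wh u)+(s^{\al_2}+c_2)\wh u$ is $O(\e^{-sT/2})$ in $H^{-1}(D)$, while
$N_s\ge\e^{-sT/4}$ for large $s$ by \eqref{eq-lower}. We rescale, divide by $N_s$ and pass
to the limit. This gives $a_2(x)\Delta v=\mu_2v$. Since $v\not\equiv0$, we obtain
$\mu_1/a_1(x)=\mu_2/a_2(x)$. At least one of $\mu_1,\mu_2$ equals $1$, so $\al_1=\al_2$ and
$a_1(x)=a_2(x)$.
\end{proof}

\end{document}
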